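# The quadrics through the modular variety of marked Enriques surfaces

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $V=\mathbb F_2^{2m}$ carry the quadratic form of even type. Freitag and Salvati Manni [FS1], [FS2] attached to it a graded ring $\mathcal R_m/\mathcal I_m$. Its generators are the differences $X_I-X_J$ of variables indexed by the maximal totally isotropic subspaces. There is one linear and one quadratic relation for each totally isotropic subspace of dimension $m-2$. These are the relations which Borcherds products impose on additive lifts, and they are the natural candidates for the equations of three modular varieties.

- For $m=3$ the ring is the ring of invariants of eight points on a line, and also a ring of modular forms on the five-dimensional ball [Koi], [Ko3], [FS2].
- For $m=5$ the quadrics contain the image of Kondo's birational map from the ten-dimensional moduli space of marked Enriques surfaces (level two structure) into $P^{185}$ [Ko2], [FS1].
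- For $m=6$ they contain the image in $P^{713}$ of the ten-dimensional level two modular variety of the even unimodular lattice of signature $(2,10)$ [FS1].

The case $m=3$ was settled by computer. For $m>3$ even the dimension of the ring is left open in [FS2], section 2, and we know of no later result on it. In this paper we determine it for every $m$, without a computer. Put
$$o(m)=2m+1,\ \ 2m,\ \ 2m-1,\ \ 2m-1\qquad\text{for}\quad m\equiv0,\,1,\,2,\,3 \bmod 4 .$$
Thus $o(m)-1$ is the Hurwitz–Radon number of $2^{m-1}$.

**Theorem.** *The Krull dimension of $\mathcal R_m/\mathcal I_m$ is*
$$3,\ 6,\ 9,\ 11,\ 12\quad\text{for}\quad m=2,\,3,\,4,\,5,\,6,\qquad\text{and}\qquad o(m)\quad\text{for}\quad m\ge7 .$$

**Corollary 1.** *Kondo's model of the moduli space of marked Enriques surfaces is an irreducible component of the intersection of the quadrics $\mathcal I_5$ in $P^{185}$.*

**Corollary 2.** *The quadrics $\mathcal I_6$ do not define the image of the modular variety of the even unimodular lattice. Their intersection has dimension eleven.*

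Corollary 1 is, for Enriques surfaces, the analogue of a weak solution of the Schottky problem. We do not decide whether there are further components for $m=5$, or whether the rings are reduced.

The lower bounds (section 2) come from linear spaces for $m\ge7$. For $m=4,5,6$ they come from trigonal curves of genus $m$ with a vanishing thetanullwert, through a formula of Thomae type (2.3). For $m=5$ these are the cuspidal plane quintics, which Kondo [Ko1] had related to Enriques surfaces in a different way.

For the upper bounds we reduce modulo two. There a solution is determined, up to finitely many choices, by its first two moments (section 3). This suffices for $m=4,5$ (section 4). For $m\ge6$ the third moments define an associative algebra, whose characters give the bound $\max(o(m),2m)$ (section 5). Finally, an unwanted component of dimension $2m$ would give a linear realization of the Fano plane in characteristic zero (sections 6 and 7).

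Two ideas are borrowed from other subjects. The proof of 5.1 imitates Thomas's derivation of the Codazzi equations from the Gauss equations [Th]. The impossibility of realizing the Fano plane by subspaces outside characteristic two is well known, see for example [DFZ].

## 1. The equations

We denote the quadratic form by $q$, its bilinear form by $(\,,\,)$, and the set of isotropic vectors, including $0$, by $Q$. A hyperbolic basis consists of $m$ mutually orthogonal *hyperbolic pairs* $h,\bar h\in Q$ with $(h,\bar h)=1$.

The set $\mathcal L$ of maximal totally isotropic subspaces consists of two families $\mathcal L^\pm$. Two members are *adjacent* if they meet in codimension one. We often use the following fact.

(P) *A totally isotropic subspace of dimension $<m$ lies in an odd number of members of $\mathcal L^+$.*

The six spaces containing a totally isotropic subspace of dimension $m-2$ form a *sextet*. Let $X$ be a function on $\mathcal L$, with values $\alpha_1,\alpha_2,\alpha_3$ and $\beta_1,\beta_2,\beta_3$ on the two families of a sextet. The relations $\mathcal I_m$ are
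$$\sum\alpha_i=\sum\beta_i,\qquad(\alpha_1-\beta_1)(\alpha_1-\beta_2)=(\alpha_2-\beta_3)(\alpha_3-\beta_3).$$
Modulo the first, the second says that the second elementary symmetric functions agree, $s_2(\alpha)=s_2(\beta)$. Over $\mathbb C$ this means $\sum\alpha_i^2=\sum\beta_i^2$.

Let $Z_m$ be the affine cone of complex solutions modulo constant functions. We have to compute $\dim Z_m$. It is $3$ for $m=2$, and $6$ for $m=3$ by [FS2]. If $B$ is totally isotropic, we write $X|B$ for the restriction of $X$ to the spaces containing $B$. It is a solution for $B^\perp/B$.

Let $\chi_I$ be the characteristic function of $I$, and put $\varepsilon_a(I)=\chi_I(a)$ for $a\in Q$. As in [FI], linear combinations of the $\varepsilon_a$ are called functions of *degree one*.

**1.1 Lemma.** *A complex function satisfies the linear relations if and only if it has degree one. Hence $X$ is a solution if and only if $X$ and $X^2$ have degree one.*

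*Proof.* The $\varepsilon_a$ satisfy the linear relations, and their span has at least two irreducible constituents under $\mathrm O(V)$. By Frobenius reciprocity, every constituent of $\mathbb C^{\mathcal L}$ contains a non-zero function $\omega(d)$ of $d=m-\dim I\cap I_0$, where $I_0$ is fixed. For such a function the linear relations give $\omega(d)-3\omega(d+1)+2\omega(d+2)=0$ for $0\le d\le m-2$. So there are at most two constituents. ∎

We need an integral refinement. Let $\mathfrak o=\mathbb Z_{(2)}$.

**1.2 Lemma.** *The $\mathfrak o$-span of the $\chi_I$ is saturated in $\mathfrak o^V$. Equivalently, the span of the $\varepsilon_a$ is saturated in $\mathfrak o^{\mathcal L}$.*

*Proof.* Both statements say that the matrix $(\chi_I(a))$ keeps its rank modulo two.

The Weil representation of $S_3$ on $\mathbb Q^V$ is generated by multiplication with $(-1)^q$ and the normalized Fourier transform. It fixes the $\chi_I$. We show that these span all invariants in $\mathfrak o^V=(\mathfrak o^H)^{\otimes m}$, where $H=\langle h,\bar h\rangle$.

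The two $\chi_I$ of $H$ span a saturated sublattice of $\mathfrak o^H$. The quotient $W$ has the basis $x=[0]=-[h]=-[\bar h]$, $y=[h+\bar h]$, and is rationally the standard representation. Filtering the tensor power, we reduce to the invariants in $W^{\otimes n}$.

The diagonal of $H^2$ and the span of $(h,h,h),(\bar h,\bar h,0),(0,\bar h,\bar h)$ give the tensors
$$g=3xx+yy,\qquad c=3xxx-xyy-yxy-yyx .$$
It suffices to show that products of these, in arbitrary positions, span the invariants. Put $D=xy-yx$ and $c'=yyy-3(xxy+xyx+yxx)$. With indices denoting positions, we have
$$3D_{12}D_{34}=g_{13}g_{24}-g_{14}g_{23},\qquad D_{12}c'_{345}=g_{13}c_{245}-g_{23}c_{145}.\tag{1}$$
By the straightening law, $W^{\otimes n}$ has a filtration with quotients $\det^j\otimes\mathrm{Sym}^{n-2j}W$. Each quotient is the image of the tensors having $j$ factors $D$ in fixed positions.

The images of $g,c$ in $\mathfrak o[x,y]$ generate the rational invariants. Modulo two they become $(x+y)^2$ and $x(x+y)^2$, which are algebraically independent. So they generate the integral invariants. By Gauss's lemma, the integral anti-invariants are the multiples of the image $y^3-9x^2y$ of $c'$ by integral invariants. In view of (1), every invariant of every quotient is the image of a combination of products of $g$ and $c$. ∎

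## 2. Linear spaces and trigonal curves

**2.1 Lemma.** *The maximal number of pairwise non-orthogonal vectors in $Q$ is $o(m)$. For $m\ge5$ we have $\dim Z_m\ge o(m)$.*

*Proof.* The first statement is classical. The Gram matrix of $N$ such vectors is invertible for even $N$, so $N\le2m+1$. For even $N$ the form on their span has the Gauss sum $\mathrm{Re}\,(1+\mathrm i)^N+\mathrm{Im}\,(1+\mathrm i)^N$. Hence $N=2m$ is possible exactly for $m\equiv0,1$. The only vector which can then be added is their sum, and it is isotropic exactly for even $m$. For $m\equiv3$ we take $2m-2$ vectors, spanning a subspace of odd type, together with their sum. For $m\equiv2$ we enlarge a system $v_i$ for $m-1$ to the system $v_i+h,\ \bar h$.

For such vectors the functions $\varepsilon_{v_i}$ have disjoint supports, so all their linear combinations are solutions. Each support has density $1/(2^{m-1}+1)$. Therefore the functions are independent modulo constants for $m\ge5$. ∎

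We now identify $V$ with the space of theta characteristics of genus $m$, so that $Q$ consists of the even ones. We use three classical facts.

- The eighth powers of the thetanullwerte $\vartheta_a$ define a finite map on the Satake compactification of level two [Ig].
- (Schottky–Jung [FR], [Mu].) For a curve of genus $m$ and $0\ne v\in Q$, the Prym variety of the corresponding unramified double cover has thetanullwerte $\vartheta'_{\bar a}$, $\bar a\in v^\perp/v$, with $(\vartheta'_{\bar a})^{16}=c\,(\vartheta_a\vartheta_{a+v})^8$ and $c\neq0$.
- (Recillas [Re], [Do].) A Prym variety of a trigonal curve $C$ is the Jacobian of a curve $C'$ with a base point free $g^1_4$. The points of $C$ are the partitions of the divisors of this pencil into two pairs.

Let $\mathcal T_m$ consist of all curves of genus $m$ for $m=2,3$, and of all non-hyperelliptic trigonal curves for $m=4,5$. For $m=6$ let it consist of the trigonal curves for which $K-3T$ is effective, where $T$ is the trigonal pencil. The latter form the Maroni divisor. For $m=4,5,6$ the variety $\mathcal T_m$ is irreducible of dimension $9,11,12$. Let $\mathcal T_m'$ be the locus where an even thetanullwert vanishes, and let $\mathcal T_m^\circ$ be its complement.

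**2.2 Lemma.** a) *For $3\le m\le 6$, the Prym varieties of a curve in $\mathcal T_m^\circ$ are Jacobians of curves in $\mathcal T^\circ_{m-1}$.*

b) *For $m=4,5,6$ the locus $\mathcal T'_m$ is a divisor. At each of its points exactly one even thetanullwert vanishes.*

*Proof.* a) By Schottky–Jung, no even thetanullwert of the Prym variety vanishes. This settles $m\le4$, and with Recillas's theorem it settles $m=5$.

Let $m=6$. Then $C'$ is not hyperelliptic. Suppose that it is not trigonal, so that its canonical model is cut out by a net of quadrics. The divisors of the $g^1_4$ span planes. These sweep out one quadric of the net and form a subbundle of degree $-2$ in $\mathcal O_{P^1}^5$. The net modulo this quadric restricts, on a general plane, to the pencil of conics through the four points. The singular conics correspond to the points of $C$.

So $C$ maps birationally onto a component of the discriminant curve in $P^1\times P^1$, which has bidegree $(3,4)$. Since $C$ has genus six, it is isomorphic to this curve. But then $K-3T=\mathcal O_C(1,-1)$ has no sections, a contradiction.

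b) Let $\kappa$ be a theta characteristic with $h^0(\kappa)\ge2$. The base point free pencil trick gives
$$4\le h^0(\kappa-T)+h^0(\kappa+T)=2h^0(\kappa-T)+3 .$$
So $\kappa=T+D$ with $D\geq0$ and $2D\in|K-2T|$.

For $m=4$ this says $K=2T$. For $m=5$ it says that the unique divisor in $|K-2T|$ is a double point. For $m=6$ we have $|K-2T|=p+|T|$ for a point $p$, and the fibre through $p$ must be $p+2p'$. In each case $\kappa$ is unique, and the condition holds for some curves of $\mathcal T_m$ but not for all. ∎

**2.3 Proposition.** *Let $m=4,5,6$, and let $C\in\mathcal T_m'$ have $\vartheta_0=0$. There is a solution $X$ and a constant $c\neq0$ such that*
$$(X_I-X_J)^{2^{m-1}}=c\prod_{0\ne a\in I\cap J}\vartheta_a(C)^8$$
*for all adjacent $I,J$.*

**Corollary.** $\dim Z_4\ge9$, $\dim Z_5\ge11$, $\dim Z_6\ge12$.

*Proof.* Choose an analytic arc $C_s$ with $C_0=C$ and $C_s\in\mathcal T_m^\circ$ for $s\ne0$. Put
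$$\xi_I(s)=\sum_{0\ne a\in I}\log\frac{\vartheta_a(C_s)}{\vartheta_a(C_0)}.$$
Fix a totally isotropic $S$ of dimension $m-2$. Apply 2.2 a) along a flag in $S$. This shows that the ten products $\prod_{a\in\bar a}\vartheta_a(C_s)^8$, for isotropic $\bar a\in S^\perp/S$, are proportional to the $8|S|$-th powers of the thetanullwerte of a point of genus two.

After a base change these points form an arc in the Satake compactification. Exactly one thetanullwert vanishes at its origin, which is therefore a product of two elliptic curves. After a further base change and a modular transformation, the arc is given by period matrices $\left(\begin{smallmatrix}\tau_1&\zeta\\ \zeta&\tau_2\end{smallmatrix}\right)$ with $\zeta(0)=0$ and $\zeta\not\equiv0$.

The other nine even characteristics are now the pairs $(i,j)$ of even characteristics of genus one. The spaces of the sextet correspond to the graphs of the six permutations $\pi$, and the two families correspond to the two signs. With $\ell_i=\partial_\tau\log\vartheta_i$, the theta series gives
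$$\log\vartheta_{ij}=\log\vartheta_i(\tau_1)+\log\vartheta_j(\tau_2)+2\zeta^2\ell_i(\tau_1)\ell_j(\tau_2)+O(\zeta^4).$$
Hence, up to a term independent of $\pi$,
$$\xi_{I_\pi}=2|S|\,\zeta^2\,Y_\pi+O(\zeta^4),\qquad Y_\pi=\sum_i\ell_i(\tau_1)\ell_{\pi i}(\tau_2).$$
For $n=1,2$ the sum $\sum\mathrm{sgn}(\pi)Y_\pi^n$ is an alternating polynomial of degree $<3$ in the three $\ell_i(\tau_1)$, so it vanishes. Thus $Y$ satisfies both relations.

Moreover, Jacobi's formula says $\ell_i-\ell_j=\pm\frac{\pi\mathrm i}4\vartheta_k^4$ for distinct $i,j,k$. So if two permutations agree only in $k\mapsto l$, the difference of their values $Y$ is, up to sign, a fixed non-zero multiple of $\vartheta_k(\tau_1)^4\vartheta_l(\tau_2)^4$.

Any two adjacent pairs are connected by a chain of sextets. Hence all differences $\xi_I-\xi_J$ of adjacent spaces vanish to the same order at $s=0$. The leading coefficient $X$ of $\xi$ modulo constants is a solution, and it satisfies the stated formula.

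For the corollary, recall that the incidence matrix of points and hyperplanes of a finite projective space is invertible over $\mathbb Q$. So the ratios of the right hand sides determine the ratios of the $\vartheta_a^8$ up to finitely many choices. By Torelli's theorem they determine $C$ up to finitely many choices. Hence $\dim Z_m\ge\dim\mathcal T'_m+1$. ∎

## 3. Reduction modulo two

The span of the $\varepsilon_a$ modulo constants gives an integral structure over $\mathfrak o$. Let $\bar Z_m$ be the special fibre of the closure of $Z_m$. It is a cone of the same dimension as $Z_m$, and the restriction maps extend to it.

Let $\mathbb F=\bar{\mathbb F}_2$, and let $k$ be an algebraically closed field of infinite transcendence degree over $\mathbb F$. We write $\sigma$ for the Frobenius map of $V_k=V\otimes k$, and $A^\sigma$ for the entrywise square of a matrix $A$. *Rational* means defined over $\mathbb F_2$. A vector is *generic* if its coordinates are algebraically independent over $\mathbb F$. We will repeatedly use that a weighted homogeneous map on a cone is finite if it vanishes only at the origin.

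By 1.2, a point of $\bar Z_m(k)$ is represented by a $k$-valued function
$$X=\sum_{a\in Q}F_a\varepsilon_a,\qquad\sum F_a=0 .$$
The identities below hold for every such $F$. When we speak of maps on $\bar Z_m$, we choose $F$ as a fixed rational linear function of $X$.

We regard $x\in V_k$ as the function $a\mapsto(a,x)$ on $V$. Then $x^2=\sigma x$ and $q=\sum h\bar h$. For a polynomial $p$ put $M(p)=\sum F_ap(a)$. Note that $M(qp)=0$. Define a vector $\mu$ and self-adjoint operators $A$, $L_x$ by
$$(\mu,x)=M(x),\qquad(Ax,y)=M(xy),\qquad(L_xy,z)=M(xyz).$$
Then $(Ax,x)=(\mu,\sigma x)$. For $0\ne v\in Q$, the restriction $X|v$ has the moments $M((1+v)p)$. So its first two moments $\mu_v$ and $A_v$ are induced by $\mu+Av$ and $A+L_v$. By (P), for totally isotropic $B$ we have
$$M(\chi_{B^\perp})=\sum_{B\subset I\in\mathcal L^+}X_I\qquad(\dim B\le m-2).\tag{2}$$

A tuple of vectors of $V$ is *null* if it spans a totally isotropic subspace. In the rest of this section $i,j,l$ denote vectors of a hyperbolic basis taken from different pairs.

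**3.1 Lemma.** *Consider multilinear forms on $V$ with values in $k$.*

a) *For $m\ge2$, a bilinear form vanishing on null pairs is a multiple of $(\,,\,)$. The same holds on $B^\perp$, if $B$ is totally isotropic of dimension $\le m-2$.*

b) *For $m\ge3$, a trilinear form $T$ vanishing on null triples satisfies $T(i,\bar i,i)=T(j,\bar j,i)+T(i,\bar j,j)$.*

c) *If this $T$ is symmetric in its first two arguments, then $T(x,x,y)=0$ for all $x,y$.*

d) *If an $\mathrm O(V)$-stable set of $r$-linear forms, $r\le m$, vanishes on all tuples of distinct basis vectors, then all these forms are zero.*

*Proof.* For a), evaluate on $(i+j,\bar i+\bar j)$. For b), evaluate on $(i+j,\ \bar i+\bar j+\bar l,\ i+l)$ and use a).

c) By a) we have $T(x,x,y)=s\cdot(x,y)$, and we may assume $m=3$. The cyclic sum $T'$ of $T$ is symmetric, and $T'(x,x,y)=s\cdot(x,y)=T'(x,y,y)$. So $xyz\mapsto T'(x,y,z)$, $1\mapsto0$ defines a linear form on the polynomial functions of degree $\le3$. It kills every $\chi_I$. Hence it kills $\sum_{\mathcal L^+}\chi_I=1+q$, on which its value is $3s$.

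d) Suppose that $i$ is repeated in a tuple of basis vectors. Replace one copy by a vector $j$ from an unused pair, and apply the isometry $j\mapsto j+i$, $\bar i\mapsto\bar i+\bar j$. The result is the original tuple plus tuples which meet more pairs. Descending induction on the number of pairs met proves the claim. ∎

By (2), the vector $\mu$ depends only on $X$ if $m\ge3$. By (2) and 3.1 c), the same holds for $A$ if $m\ge5$.

Let $\tilde V=ke\oplus V_k$ with $(e,e)=1$ and $e\perp V_k$. Put
$$[p]=\sum_aF_ap(a)(e+a)\in\tilde V .$$
For a symmetric function $\phi$ on $V\times V$ put $\mathcal K(\phi)=\sum F_aF_b\,\phi(a,b)$, where the sum runs over the unordered pairs of distinct orthogonal vectors in $Q$. Finally put $\delta p(a,b)=p(0)+p(a)+p(b)+p(a+b)$. Since $(e+a,e+b)=1+(a,b)$, we have
$$([p],[p'])=\mathcal K(p\otimes p'+p'\otimes p)+\sum F_a^2\,p(a)p'(a).$$
For rational arguments this gives the following formulas, in which the cyclic sums are over $x,y,z$:
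$$\begin{aligned}
\Delta_2(x,y)&:=\mathcal K(\delta(xy))=([x],[y])+M(xy)^2,\\
\Delta_3(x,y,z)&:=\mathcal K(\delta(xyz))=\textstyle\sum_{\rm cyc}([xy],[z])+M(xyz)^2,\\
R(x,y,z,w)&:=\mathcal K(\delta(xy)\delta(zw))=([xz],[yw])+([xw],[yz]),\\
E(x,y,z;u,w)&:=\mathcal K(\delta(xyz)\delta(uw))=\textstyle\sum_{\rm cyc}\big(([xyu],[zw])+([xyw],[zu])\big).
\end{aligned}$$
A tuple has *type* $\rho$ if it consists, in any order, of $\rho$ mutually orthogonal hyperbolic pairs and a null tuple orthogonal to them.

**3.2 Lemma.** *On $r$-tuples of type $\rho$, the forms $\Delta_2,\Delta_3$ vanish if $r+\rho\le m-2$, and the forms $R,E$ vanish if $r+\rho\le m-1$.*

*Proof.* We prove this for all expressions $\mathcal K(\phi)$, where $\phi$ is a product of one, respectively two, factors $\delta(x_1\cdots x_s)$ with $r$ arguments in total.

Let $\rho=0$. For totally isotropic $C$, let $D_C(a,b)$ be $1$ if $a,b\in C^\perp$ and $0$ otherwise. We have $\delta\chi_{B^\perp}=1+\sum D_C$, summed over the hyperplanes $C$ of $B$. Indeed, both sides are $1$ exactly if $a,b$ define independent linear forms on $B$. So $\phi$ is a sum of functions $D_C$ with $\dim C\le m-3$.

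By (P) there are $n_I\in\mathfrak o$ such that $\phi(a,b)\equiv\sum n_I\chi_I(a)\chi_I(b)$ for all orthogonal $a,b\in Q$. Since $\phi(a,a)=0$, Lemma 1.2 allows us to change the $n_I$ by multiples of two so that $\sum n_I\chi_I=0$. Then $\frac12\sum n_IX_I^2$ is an integral quadratic form. It vanishes on $Z_m$ by 1.1, and its reduction is $\mathcal K(\phi)$.

Let $\rho>0$, and let $x,y$ be one of the hyperbolic pairs. It lies in a sum of three hyperbolic planes orthogonal to the other arguments. On this space, replace the factor $x$ by $xx'$ and let $x,x',y$ vary. By induction the resulting trilinear form vanishes on null triples. Now apply 3.1 c) and use $xx=x$. ∎

**3.3 Proposition.** *We have $\Delta_2=0$ for $m\ge5$, that is*
$$A^\sigma=A^2+\mu\otimes\mu.\tag{3}$$
*For $m=4$ this holds up to a scalar operator. Moreover $\Delta_3=R=0$ for $m\ge6$, and $E=0$ for $m\ge7$.*

*Proof.* By 3.1 and 3.2 it remains to treat tuples of type two, for $R$ if $m=6$ and for $E$ if $m=7$.

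Let $m=6$. By 3.1 b), $R$ vanishes on every arrangement of $i,\bar i,\bar i,j$, in every hyperbolic basis. In particular $R(i,\bar i+\bar j,i+j,\bar i+\bar j)=0$. Also $R(i,\bar i,i,\bar i)=\Delta_2(i,\bar i)=0$. Expanding, we get $R(i,\bar i,j,\bar j)+R(i,\bar j,j,\bar i)=0$. The $\delta(xy)$ are $2\times2$ minors, so the Plücker relation turns this into $R(i,j,\bar i,\bar j)=0$. The same holds with $j$ and $\bar j$ exchanged, and then $R(i,\bar i,j,\bar j)=0$.

Let $m=7$. By 3.1 a), for fixed $l$ the three values
$$E_1=E(i,j,l;\bar i,\bar j),\qquad E_2=E(i,\bar i,j;\bar j,l),\qquad E_3=E(i,\bar i,l;j,\bar j)$$
do not depend on $i,j$. Since $R=0$, we have $E(x,x,y;u,w)=0$. We also have $E(x,y,z;x,y)=0$, because $\delta(xyz)\delta(xy)=\delta((x+y)z)\delta(xy)$. Finally, $\delta(qp)$ vanishes on orthogonal pairs in $Q$. Summing over the seven pairs and using 3.1 b), we obtain
$$\begin{aligned}
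0&=\textstyle\sum_hE(h,\bar h,l;j,\bar j)=5E_3,\\
0&=\textstyle\sum_hE(i,\bar i,l;h,\bar h)=5E_3+(E_2+E_3),\\
0&=\textstyle\sum_hE(h,\bar h,j;\bar j,l)=5E_2+(E_1+E_2).
\end{aligned}$$
So all three values vanish. ∎

**3.4 Proposition.** *Assume $\mu=0$. Then $X$ is constant if $m=3$, if $m=4$ and $A$ is scalar, or if $m\ge5$ and $A=0$.*

*Proof.* Let $m=3$. Each family is the set of non-zero vectors of a space $\mathbb F_2^4$, and the sextets give the lines. By (2), $X$ is additive on each family. Fix $I\in\mathcal L^+$ and add the quadratic relations of the seven sextets containing $I$.

On one side $s_2(\alpha)=X_I^2+\alpha_2(\alpha_2+X_I)$. The last term is an additive function on a space $\mathbb F_2^3$, so the sum is $X_I^2$. On the other side we get $s_2$ of the values of an additive function at the seven non-zero points of $\mathbb F_2^3$. This is zero, since the monic polynomial whose roots are the eight values is additive. Hence $X_I=0$, and likewise for $I\in\mathcal L^-$.

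For $m=4$ all $\mu_v$ vanish. For $m=5$ the formula for $\Delta_3$ gives $M(xyz)=0$ on null triples, so $\mu_v=0$ and $A_v$ is scalar. For $m\ge6$ it gives $L_x=0$, so $\mu_v=0$ and $A_v=0$. By induction every $X|v$ is constant, and hence so is $X$. ∎

## 4. The cases $m=4$ and $m=5$

If $\mu=0$, then $A$ is alternating. Its characteristic polynomial is the square of a Pfaffian, whose roots $t_1,\dots,t_m$ satisfy $\sum t_i=M(q)=0$.

If moreover $A^\sigma=A^2$, then $\sigma\ker(A+t)=\ker(A+t)^2$ for all $t$. Comparing dimensions, we see that *$A$ is then diagonalizable with rational eigenspaces.*

**4.1 Proposition.** *For $m=4,5$ the subcone $\mu=0$ of $\bar Z_m$ has dimension at most one.*

**Corollary.** $\dim Z_4=9$ and $\dim Z_5=11$.

*Proof for $m=4$.* We have $A^\sigma=A^2+r^2$ with a scalar $r$. So $\sigma$ maps the generalized eigenspace of $t$ to that of $t+r$. If all $t_i$ agree, then $r=0$, $A$ is scalar and $X$ is constant. Hence $X$ is algebraic over the differences of the $t_i$.

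Suppose that the dimension is at least two. After renumbering and scaling we find a point with $t_1+t_2=t_3+t_4=1$ and $r\in\{0,1\}$, for which $t=t_1+t_3$ is transcendental. The eigenspaces are defined over $\mathbb F_4$. Those of $t_1,t_2$ span $U_k$ for a four-dimensional subspace $U\subset V$.

For isotropic $0\neq v\in U$, the vector $\mu_v$ is defined over $\mathbb F$. By 3.4 and (2), we have $X_I\in\mathbb F$ whenever $I\cap U\neq0$. The other $I$ are the graphs of the isometries $U\to U^\perp$. By (2), on the sextet of a plane $\langle x,y\rangle$ we have
$$\sum\alpha_i=\sum\beta_i\equiv t\cdot(x_U,y_U)\mod\mathbb F,\tag{4}$$
where $x_U,y_U$ are the components in $U$.

Let $U$ be of even type. Every graph contains a plane lying over a totally isotropic plane of $U$. Four members of its sextet meet $U$, and the other two are graphs of the same family. The relations show that the values at these two graphs lie in $\mathbb F$. So all values lie in $\mathbb F$, which contradicts (4).

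Let $U$ be of odd type. Then $\mathrm O(U)=S_5$ permutes the five non-zero isotropic vectors. Take one of them, $v$, an anisotropic $w\in U\cap v^\perp$, and an isometry $g:U\to U^\perp$. The sextet of $\langle v+gv,w+gw\rangle$ has two members containing $v$, with values $\alpha_1,\beta_1\in\mathbb F$. In each family the other two members are graphs which differ by a double transposition.

By (4), the values at graphs are therefore constant modulo $\mathbb F$ on each coset of $A_5$. The sextet of a plane lying over a hyperbolic plane of $U$ consists of six graphs. So (4) shows that these values are all $\equiv t$. Comparing coefficients of $t$ in $s_2(\alpha)=s_2(\beta)$ for the first sextet, and using the linear relation, we now get $\alpha_1=\beta_1$.

Let $g,w$ vary with $v'=gv$ fixed. We obtain all adjacent pairs in the sextet of $\langle v,v'\rangle$. So $X$ is constant there, and by (2) its value is $(Av,v')=0$. Every $I\ni v$ contains such a $v'$. Hence $X|v=0$, so $\mu_v=0$ and $v$ is an eigenvector of $A$. The five vectors $v$ span $U$ and are pairwise non-orthogonal. This forces $t_1=t_2$, a contradiction.

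*Proof for $m=5$.* We can write $V$ as an orthogonal sum of five planes $\langle x_i,y_i\rangle$, with $(x_i,y_i)=1$, on which $A$ acts by $t_i$. By 3.4 the subcone is finite over the characteristic polynomial. So it suffices to bound the dimension of the set of possible $(t_i)$.

The form $\Delta_3$ is alternating and vanishes on null triples. By 3.1 a) it equals $\sum_{\rm cyc}(x,y)\zeta(z)$ with $\zeta$ additive. Using an eigenbasis, choose a linear form $\zeta'$ with $\zeta'(z)^2+\zeta'(Az)=\zeta(z)$ on $V$. Replace the third moments by
$$M'(xyz)=M(xyz)+\textstyle\sum_{\rm cyc}(x,y)\zeta'(z).$$
Then the formula for $\Delta_3$ becomes $M'(xyz)^2=(t_i+t_j+t_l)M'(xyz)$ for $x,y,z$ in the planes with indices $i,j,l$. That is,
$$M'(xyz)\in\mathbb F_2\cdot(t_i+t_j+t_l).\tag{5}$$

Let $R'$ be given by the formula for $R$, with $M'$ as third moments. On pairwise orthogonal quadruples $R'=R$, since the two summands of $R$ change by the same symmetric expression. On such quadruples $R$ vanishes. Indeed, their span has a basis with at most one anisotropic vector. Since $R$ is alternating in each pair, we may assume that two arguments are isotropic, and then 3.2 and 3.1 a) apply to the other two.

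In particular $R'(x,y,z,w)=0$ whenever $(x,z)$ is one of $(x_1+x_3,y_1+y_3)$, $(x_1,y_3)$, $(x_3,y_1)$, and $(y,w)$ is one of the analogous pairs with the indices $2,4$. The sum of these nine equations is
$$\sum_{i\in\{1,3\},\ j\in\{2,4\}}R'(x_i,x_j,y_i,y_j)=0.$$
By (5), each summand is $t_it_j$ plus the square of a rational linear form in the $t$'s. Put $t_{ij}=t_i+t_j$. We have shown that for disjoint index pairs, $t_{ij}t_{ln}$ is the square of a rational linear form.

There are only finitely many such systems of equations. Consider an irreducible variety satisfying one of them and $\sum t_i=0$. On it, $d\log t_{ij}=d\log t_{ln}$ for disjoint pairs, whenever both functions are non-zero.

If no $t_{ij}$ vanishes identically, all $d\log t_{ij}$ agree, since the disjointness graph is connected. If, say, $t_4=t_5$, they agree for the non-zero functions among $t_{14},t_{24},t_{34}$. In both cases these functions generate the function field, and their differentials are proportional. So the dimension is at most one. ∎

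The corollary follows with 2.3, since $\mu$ has $2m$ coordinates.

## 5. A commutative algebra

In this section $m\ge6$. We identify $u\wedge w$ with the operator $z\mapsto(u,z)w+(w,z)u$. The identity $R=0$ says
$$[L_x,L_y]=Ax\wedge Ay .$$
Put $\omega(x,y)=L_xAy+L_yAx$. The Jacobi identity gives
$$\textstyle\sum_{\rm cyc}\omega(x,y)\wedge Az=0.\tag{6}$$
We also note a simple fact.

(†) *If $\operatorname{rank}A\ge3$, and a linear map $\Theta$ satisfies $\Theta x\wedge Ay=\Theta y\wedge Ax$, then $\Theta\in kA$.*

Indeed, reduction modulo $Ax$ shows that $\Theta x\in kAx$ for all $x$.

**5.1 Proposition.** *Let $\operatorname{rank}A\ge4$. There are $\lambda\in V_k$ and $\kappa\in k$ such that the commutative product on $\tilde V$ given by*
$$x*y=[xy],\qquad e*x=Ax+(\lambda,x)e,\qquad e*e=\lambda+\kappa e\qquad(x,y\in V_k)$$
*is associative.*

*Proof.* Reducing (6) modulo $Ax,Ay$ gives $\omega(x,y)\in\langle Ax,Ay\rangle$. Choose a basis $x_i$ such that the non-zero $Ax_i$ are independent, and write $\omega(x_i,x_j)=\lambda_{ij}Ax_j+\lambda_{ji}Ax_i$. The coefficient of $Ax_j\wedge Ax_l$ in (6) gives $\lambda_{ij}=\lambda_{il}$. So there is a $\lambda$ with
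$$\omega(x,y)=(\lambda,x)Ay+(\lambda,y)Ax .$$
The form $(u*v,w)$ is symmetric, so the multiplication operators $\tilde L_u$ are self-adjoint. The last formula and $R=0$ say that $[\tilde L_x,\tilde L_y]=0$ for $x,y\in V_k$. They also say that $[\tilde L_e,\tilde L_x]$ vanishes as a bilinear form on $V_k$. So it equals $e\wedge\Theta x$ with $\Theta x\in V_k$.

The Jacobi identity for $e,x,y$, taken modulo $e$, gives $\Theta x\wedge Ay=\Theta y\wedge Ax$. Hence $\Theta\in kA$. A change of $\kappa$ adds an arbitrary multiple of $A$ to $\Theta$, so we can achieve $\Theta=0$. Then all $\tilde L_u$ commute. ∎

Put $\eta=\lambda+\mu$. The identities $x^2=\sigma x$ and $[q]=0$ become
$$x*x=e*\sigma x+(\eta,\sigma x)e,\qquad\sum h*\bar h=0.\tag{7}$$
Note also that $(u,u)=(e,u)^2$ for $u\in\tilde V$.

Every non-zero eigenvalue $c$ of $\tilde L_e$ belongs to a common eigenvector $b$ of the algebra, with a character $\chi$. From $c\,(b,u)=\chi(u)(b,e)$ we see that $(b,e)\ne0$. So we can normalize $b=e+a$ with $a\in V_k$, and then $\chi=c\,(b,\cdot)$.

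Let $b_i=e+a_i$, $1\le i\le N$, be all these vectors, with eigenvalues $c_i\neq0$. They belong to distinct characters, so they are orthonormal. Applying the characters to (7), we obtain
$$\sigma a_i=a_i+\eta/c_i,\qquad q(a_i)=0,\qquad(a_i,a_j)=1\quad(i\ne j).\tag{8}$$

**5.2 Theorem.** *Let $X\in\bar Z_m(k)$ have transcendence degree $>o(m)$. If $\operatorname{rank}A\le3$, then $X$ is algebraic over $\mathbb F(\mu)$. Otherwise it is algebraic over $\mathbb F(\eta)$.*

**Corollary.** *For $m\ge6$ we have $\dim Z_m\le\max(o(m),2m)$. In particular $\dim Z_6=12$, and $\dim Z_m=o(m)$ if $m\geq8$ and $m\equiv0,1\bmod4$.*

*Proof.* On the closed subcone $\operatorname{rank}A\le3$ the map $\mu$ is finite. Indeed, if $\mu=0$, then $A$ is diagonalizable and at most one $t_i$ is non-zero. Since $\sum t_i=0$, we get $A=0$, and 3.4 applies.

Now consider the cone of all $(X,\lambda,\kappa)$ with associative product. Suppose $\eta=0$. Then $u*u=e*u$ for all rational $u\in\tilde V$. Hence for rational $u,w$ we have
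$$(e*u,e*w)=(u*w,u*w)=(e*u,w)^2 .$$
This says $\tilde L_e^2=\tilde L_e^\sigma$, so $\tilde L_e^2$ has the same rank as $\tilde L_e$. If $\tilde L_e$ is also nilpotent, it is zero, and then $(X,\lambda,\kappa)=0$ by 3.4. So $\eta$ and the characteristic polynomial of $\tilde L_e$ define a finite map. Therefore $X$ is algebraic over $\mathbb F(\eta,c_1,\dots,c_N)$.

Write $\eta=\sum_{j=1}^r\eta_ju_j$, where the $u_j$ are a basis of a subspace $U\subset V$ and the $\eta_j$ are linearly independent over $\mathbb F_2$. Suppose that some $c=c_i$ is transcendental over $K=\overline{\mathbb F(\eta)}$. By (8), the vector $a=a_i$ has the form
$$a=a^0+\sum s_ju_j,\qquad a^0\in V,\qquad s_j^2+s_j=\eta_j/c .$$
By Artin–Schreier theory, the conjugates of $a$ over $K(c)$ are all the vectors $a+u$ with $u\in U$. So $q(u)=(a,u)$ on $U$, and the bilinear form vanishes on $U$. It follows that
$$0=q(a)=q(a^0)+c^{-1}\sum\eta_jq(u_j).$$
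Hence $U$ is totally isotropic, and $a^0$ is an isotropic vector of $U^\perp$.

By (8), the indices $i$ with $c_i\notin K$ give pairwise non-orthogonal isotropic vectors in $U^\perp/U$. Their number is at most $o(m-r)$, where $o(0)=1$. Since $o$ is strictly increasing, the transcendence degree of $X$ is at most $r+o(m-r)\le o(m)$. This contradicts the assumption. So all $c_i$ lie in $K$. ∎

## 6. Components of dimension $2m$

It remains to exclude the dimension $2m$ for $m\ge7$, $m\equiv2,3\bmod4$. We first describe what such a component would look like in characteristic two.

**6.1 Lemma.** *If $m\ge7$ and $\operatorname{rank}A\ge4$, then $\eta$ is not generic.*

*Proof.* Suppose that it is. Then $\tau=q(\eta)\ne0$. From $q(\sigma a_i)=0$ we get $c_i(a_i,\eta)=\tau$, that is $\eta*b_i=\tau b_i$.

Let $\mathcal N$ be the orthogonal complement of the $b_i$, and denote components in $\mathcal N$ by the index $0$. It is an ideal on which $e$ acts nilpotently. By (7), every element does. Squaring the second identity in (7) and inserting the first gives $e*e*\eta=\tau\,e*e$. Hence $e_0*e_0=0$. For rational $x,y\in V$ it follows that
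$$(e_0*x,y)^2=(x_0*x_0,\,y_0*y_0)=(\eta,x)(\eta,y)(e_0,e_0).$$
Summing over the pairs $h,\bar h$ gives $\tau(e_0,e_0)=0$. Since $(e_0,e_0)=1+N$, the number $N$ is odd. Moreover $n:=e_0=\sum a_i$ annihilates the algebra. Thus $A=\sum c_i\,a_i\otimes a_i$, and $N\ge5$.

Put $a_{ij}=a_i+a_j=b_i+b_j$ and $\psi_i(x,y,u)=([xyu],b_i)$. For distinct indices $i,j,l,p,s$ we insert
$$x=a_{jl},\quad y=a_{jp},\quad z=a_{ij},\quad w=a_{is},\quad u=a_i+a_j+a_l+a_p+a_s$$
into $E=0$. Of the six products of $x,y,z$ with $u,w$, only $z*w=c_ib_i$ is non-zero. Hence
$$\psi_i(a_{jl},a_{jp},u)=0.\tag{9}$$

Let $N>5$. The form $\psi_i$ is alternating on $a_i^\perp$, because $\psi_i(x,x,y)=c_i(a_i,\sigma x)(a_i,y)$. For our $x,y$ we have
$$\psi_i(x,y,a_i)=M\big(xy(a_i+\sigma a_i)\big)=(\eta*x,y)/c_i=\tau/c_i .$$
So (9) gives $\psi_i(a_{jl},a_{jp},a_{js})=\tau/c_i$. The trivector $a_{jl}\wedge a_{jp}\wedge a_{js}$ is the boundary of the simplex $\{j,l,p,s\}$. These trivectors sum to zero over the five faces of a set of five indices different from $i$. Hence $5\tau/c_i=0$, a contradiction.

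Let $N=5$, so that $u=n$. Since $L_n=0$, the form $\psi(x,y,z)=M(nxyz)$ is alternating, and (9) reads
$$\psi(a_i,a_j,a_l)+\psi(a_i,a_j,a_p)+\psi(a_i,a_l,a_p)=0 .$$
For each set of four indices these four equations have only the zero solution. So $\psi$ vanishes on the span of the $a_i$.

Put $\upsilon=\sum1/c_i$. Then $\sigma n=n+\upsilon\eta$, and
$$0=\psi(n,a_{12},a_{13})=(\sigma n*a_{12},a_{13})=\upsilon\tau .$$
So $\upsilon=0$. Thus $n$ is rational and $(n,\eta)=\upsilon\tau=0$, which forces $n=0$. Now $A$ is pulled back from the form $\sum c_i\xi_i\xi_i'$ on the hyperplane $\sum\xi_i=0$ of $k^5$. This form has the vector $(1/c_i)$ in its radical. So $\operatorname{rank}A\le3$, a contradiction. ∎

We turn to small rank. Put $\nu=\sigma^{-1}\mu$, and write $z_j=\sigma^jz$.

**6.2 Lemma.** *Let $m\ge5$, $\operatorname{rank}A\le3$ and $t=q(\nu)\ne0$. Assume that $\mu$ is generic, or that the image of $A$ contains no non-zero rational vector. Then there is a vector $z$ such that $z_0,z_1,z_2$ is a basis of the image of $A$, and*
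$$A=s\,z_0\wedge z_1+\nu\otimes\nu,\qquad\nu=s_0z_0+s_1z_1+s_2z_2,\qquad s_2\ne0 .$$
*The coefficients are algebraic over the field generated by $q(z)$, $(z_0,z_1)$, $(z_0,z_2)$.*

*Proof.* Since $(Ax,x)=(\nu,x)^2$, the vector $\nu$ lies in the image of $A$. So $A+\nu\otimes\nu$ is alternating of rank $\le2$. By $M(q)=0$ it equals $t\pi$, where $\pi$ is the orthogonal projection onto a non-degenerate plane $\Pi$. Equation (3) becomes
$$\pi^\sigma=\pi+t^{-1}\,\pi\nu\wedge\nu.\tag{10}$$
If $\pi\nu\wedge\nu=0$, then $\Pi$ is rational and $\nu$ lies in $\Pi$ or $\Pi^\perp$. Both hypotheses exclude this. Hence $\nu\notin\Pi$, and (10) shows that $0\ne\pi\nu\in\Pi\cap\sigma\Pi$.

The vector $\pi\nu$ is orthogonal to $\nu$ and lies in the image of $A$, so it does not span a rational line. With $z=\sigma^{-1}\pi\nu$ we therefore have $\Pi=\langle z_0,z_1\rangle$ and $\pi=z_0\wedge z_1/\beta$, where $\beta=(z_0,z_1)$.

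Now (10) gives $\nu=t(y+rz_1)$, with $y=z_0/\beta+z_2/\beta^2$ and a scalar $r$. The conditions $(\nu,z_0)=\beta$ and $q(\nu)=t$ read
$$r+(y,z_0)/\beta=1/t=q(y)+r^2q(z_1).$$
They have finitely many solutions $(r,t)$. ∎

**6.3 Definition.** *Let $m\ge5$ and $q(\mu)\ne0$. A* key *of $X$ is a generic vector $G$ such that $(\mu,G)=1$ and $A\sigma^iG=0$ for $0\le i\le2m-4$.*

If $X$ has a key, then 6.2 applies. The conditions say that $(G,z_j)=0$ for $4-2m\le j\le2$, and they prescribe a non-zero value of $(G,z_3)$. So the matrix $(\sigma^iG,z_{3+j})$, $0\le i,j<2m$, is triangular and invertible. Hence $2m$ consecutive $z_j$ form a basis, and the key is unique. In particular it is algebraic over the coordinates of $X$. It is also algebraic over $\mathbb F(z)$, so $z$ is generic.

**6.4 Proposition.** a) *Let $m\ge7$ and $2m>o(m)$. The generic point $X$ of a $2m$-dimensional component of $\bar Z_m$ has a key.*

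b) *Let $m\ge6$, let $X$ have the key $G$, and let $0\ne v\in Q$. Then $X|v$ has the key*
$$G_v=G+\sigma G/(G,v)\mod v .$$

*Proof.* a) By 5.2 and 6.1, $\operatorname{rank}A\le3$ and $\mu$ is generic. So the vector $z$ of 6.2 is generic, and the conditions above define a unique vector $G$. The same triangular matrix shows that $2m$ consecutive $\sigma^iG$ form a basis. The vector $z$ is orthogonal to $2m-1$ of them, so the line $kG$ determines the line $kz$. Finally, $G$ is homogeneous of degree $-1$ in $X$, and the component is a cone. Hence $G$ is generic.

b) Let $Ax=0$. Then (6) and (†) give $L_xA\in kA$, so $L_x$ commutes with $A$. If also $(\mu,x)=0$, the identity $\Delta_3=0$ gives, for rational $y,w$,
$$(L_{\sigma^{-1}x}\,y,w)^2=([L_x,A]y,w)=0 .$$
This applies to $x=\sigma^iG$ for $1\le i\le2m-4$, because $\mu\in\langle z_1,z_2,z_3\rangle$. Hence $L_v\sigma^iG=0$ for $0\le i\le2m-5$. It follows that $A_v\sigma^iG_v=0$ for $0\le i\le2(m-1)-4$, and that $(\mu_v,G_v)=1$. The formula for $G_v$ shows that it is a generic vector of $(v^\perp/v)_k$.

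It remains to see that $q(\mu+Av)\ne0$. Let $K$ be the algebraic closure of the field generated by $q(z)$ and the $(z_0,z_j)$, $j=1,2,3$. By 6.2, $q(\mu+Av)$ is a polynomial over $K$ in $(z,v)$, with constant term $q(\mu)\neq0$. The four generators are $\mathrm O(V)$-invariant polynomials in the generic vector $z$. So if $(z,v)$ lay in $K$ for one $v$, it would do so for all $v$, and then $2m\le4$. Hence $(z,v)$ is transcendental over $K$. ∎

**6.5 Lemma.** *Let $X$ be as in 6.4 a). Let $P$ be a totally isotropic plane, and let $v\in Q\cap P^\perp$, $v\notin P$. Then $X|v$, $X|P$ and the pair $(X|v,X|P)$ have transcendence degrees at least $2m-2$, $2m-4$ and $2m$.*

*Proof.* Write $g(x)=(G,x)$. By 6.4 b), the two restrictions have keys given by
$$g_v(x)=\frac{g(x)g(x+v)}{g(v)},\qquad g_P(x)=g(x)\prod_{0\ne p\in P}\Big(1+\frac{g(x)}{g(p)}\Big).$$
This proves the first two bounds.

Let $K$ be the algebraic closure of the field generated by the values of $g_v$. Then $s=g(v)$ is transcendental over $K$, and the values of $g$ on $v^\perp$ are algebraic over $K(s)$. Choose a valuation which is trivial on $K$ and in which $s$ has order $1$. From $g(p)^2+sg(p)=sg_v(p)$ we see that each $g(p)$, $0\neq p\in P$, has order $\frac12$. So $g_P(v)$ has order $1$ and is transcendental over $K$. Hence $s$ is algebraic over $K(g_P(v))$.

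Finally choose $x\in P^\perp$ with $(x,v)=1$. The formula for $g_P(x)$ is an algebraic equation for the last coordinate $g(x)$. So $G$ is algebraic over the two keys. ∎

## 7. The Fano plane

We now return to characteristic zero.

**7.1 Theorem.** *For $m\ge7$ we have $\dim Z_m=o(m)$.*

*Proof.* By 2.1 and 5.2 we may assume $m\equiv2,3\bmod4$, and we have to exclude a component $C$ of dimension $2m$.

Such a component is defined over a number field. Its reduction at a prime over two contains a $2m$-dimensional component $\bar C$ of $\bar Z_m$. Integral linear forms which are algebraically independent on $\bar C$ are algebraically independent on $C$. So the three bounds of 6.5 hold for the images of $C$.

Take a general point of $C$. For totally isotropic $B$, let $T_B$ be the kernel of the differential of $X\mapsto X|B$ on its tangent space. Then $T_v\subset T_P$ for $0\neq v\in P$. By 5.2 we have $\dim Z_{m-1}\le2m-2$. Hence generic smoothness gives
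$$\dim T_v=2,\qquad\dim T_P\le4,\qquad T_v\cap T_P=0\quad(v\in Q\cap P^\perp,\ v\notin P).$$

Let $u,v,w$ span a three-dimensional totally isotropic space. For each plane $P$ in it, $T_P$ is the direct sum of the spaces belonging to any two of its three non-zero vectors. Moreover the sum $T_u+T_v+T_w$ is direct.

Choose $0\ne\xi\in T_{u+v+w}$. It lies in $T_u+T_{v+w}$. So we can write $\xi=\xi_u+\xi_v+\xi_w$ with components in $T_u,T_v,T_w$, and $\xi_v+\xi_w\in T_{v+w}$. In the same way $\xi_u+\xi_v\in T_{u+v}$ and $\xi_u+\xi_w\in T_{u+w}$.

The vectors $u+v$, $u+w$, $v+w$ lie in a plane $P$ which contains none of $u,v,w$. Therefore
$$2\xi_u=(\xi_u+\xi_v)+(\xi_u+\xi_w)-(\xi_v+\xi_w)\in T_u\cap T_P=0 .$$
Likewise $\xi_v=\xi_w=0$. This contradicts $\xi\neq0$. ∎

Together with the corollaries to 4.1 and 5.2, this proves the theorem of the introduction. In particular $\operatorname{proj}(\mathcal R_5/\mathcal I_5)$ has dimension ten. It contains Kondo's model, which is irreducible of dimension ten, and this gives Corollary 1. Corollary 2 follows from $\dim\operatorname{proj}(\mathcal R_6/\mathcal I_6)=11$.

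## References

[DFZ] Dougherty, R., Freiling, C., Zeger, K.: *Insufficiency of linear coding in network information flow*, IEEE Trans. Inform. Theory **51** (2005)

[Do] Donagi, R.: *The fibers of the Prym map*, Contemp. Math. **136** (1992)

[FI] Filmus, Y., Ihringer, F.: *Boolean degree 1 functions on some classical association schemes*, J. Combin. Theory Ser. A **162** (2019)

[FR] Farkas, H., Rauch, H.: *Period relations of Schottky type on Riemann surfaces*, Ann. of Math. **92** (1970)

[FS1] Freitag, E., Salvati Manni, R.: *Modular forms for the even unimodular lattice of signature (2,10)*, J. Algebraic Geom. **16**, 753–791 (2007)

[FS2] Freitag, E., Salvati Manni, R.: *The modular variety of hyperelliptic curves of genus three*, arXiv:0710.5920

[Ig] Igusa, J.: *Theta functions*, Grundlehren der mathematischen Wissenschaften **194**, Springer (1972)

[Ko1] Kondo, S.: *The rationality of the moduli space of Enriques surfaces*, Compositio Math. **91** (1994)

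[Ko2] Kondo, S.: *The moduli space of Enriques surfaces and Borcherds products*, J. Algebraic Geom. **11**, 601–627 (2002)

[Ko3] Kondo, S.: *The moduli space of 8 points on $P^1$ and automorphic forms*, Contemp. Math. **422**, 89–106 (2007)

[Koi] Koike, K.: *The projective embedding of the configuration space $X(2,8)$*, Technical Reports of Mathematical Sciences, Chiba University **16** (2000)

[Mu] Mumford, D.: *Prym varieties I*, in: Contributions to Analysis, Academic Press (1974)

[Re] Recillas, S.: *Jacobians of curves with $g^1_4$'s are the Pryms of trigonal curves*, Bol. Soc. Mat. Mexicana **19** (1974)

[Th] Thomas, T. Y.: *Riemann spaces of class one and their characterization*, Acta Math. **67** (1936)
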